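# A short proof of the countable model theorem for one-dimensional Peano continua

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brazas and Pavešić proved that a one-dimensional Peano continuum admits a weak homotopy equivalence to a countable space if and only if its wild set is countable. We give a short proof from textbook point-set topology. Necessity follows from one self-similar loop and a parity argument in the free group of rank two. For sufficiency, we cut the continuum along a countable closed set and collapse each remaining component to a point.

## 1. Introduction

A *Peano continuum* is a compact, connected, locally path-connected metrizable space. A point $x\in X$ is *wild* if every neighbourhood of $x$ contains a loop based at $x$ that is not null-homotopic in $X$. The set of wild points is denoted by $\mathbf w(X)$. Maps are continuous, finite sets are countable, and no separation axiom is imposed on the space $Y$ below.

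**Theorem** (Brazas–Pavešić [3, Theorem 1.1]). *Let $X$ be a one-dimensional Peano continuum. There exist a countable space $Y$ and a weak homotopy equivalence $X\to Y$ if and only if $\mathbf w(X)$ is countable.*

### Previous work

McCord [13] showed that every finite polyhedron admits a weak homotopy equivalence to a finite space. Brazas and Matos [2] constructed a countable space with uncountable fundamental group, modelled on the infinite earring.

The only previous proof of the Theorem that I know is the one in [3]. Its necessity half uses:

- Eda's theorem that homomorphisms from the earring group to $\pi_1(X)$ are induced by maps, up to change of base point [7];
- Eda's description of null-homologous loops by "0-forms" [9];
- the existence and uniqueness of reduced paths [4];
- a rigidity result for maps of the earring [1].

Its sufficiency half uses the Meilstrup–Eda structure theorem [8, 14] to replace $X$ by a homotopy equivalent continuum in which the complement of the wild set is a disjoint union of open arcs.

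### What is new

The proof below uses none of these five results, and does not reprove them.

- For **necessity**, we construct a single explicit loop in $Y$ and test it against a single map from $X$ to a figure eight. The only fundamental group we need to know is that of the figure eight.
- For **sufficiency**, we construct $Y$ directly as a quotient of $X$, without first deforming $X$ into a standard form.

Several ideas are borrowed. From [3] we keep the plan of proving injectivity on the wild set by interleaving loops at two wild points, and the plan of collapsing open sets and lifting maps piece by piece. Nested infinite words go back to Higman [10]. Counting how often a path alternates between two separated sets is a device used in [5, 6]. The homotopy between pointwise comparable maps is familiar from finite spaces [16].

## 2. Classical facts

Throughout, $X$ is a one-dimensional Peano continuum with a metric $d\le 1$. A *circle* in $X$ is a subspace homeomorphic to $S^1\subset\mathbb C$. A *dendrite* is a Peano continuum, possibly a point, that contains no circle. We use the following textbook facts.

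**(F1)** Since $\dim X\le1$, every map from a closed subset of $X$ to $S^1$ extends over $X$ [11, Theorem VI 4].

**(F2)** The image of a path in $X$ is a Peano continuum. Every point of $X$ has arbitrarily small neighbourhoods that are Peano continua [15, Chapter VIII].

**(F3)** Let $D$ be a dendrite. Every subcontinuum of $D$ is a dendrite, and $D$ has a basis of open sets with finite boundary [15, Chapter X]. Moreover, $D$ is an absolute retract: every map into $D$ from a closed subset of a compact metric space extends over that space [12, §53].

For a map $\chi:X\to S^1$ and a loop $\alpha$ in $X$, let $\langle\chi,\alpha\rangle$ be the degree of $\chi\circ\alpha$. It is additive under pointwise multiplication of maps $X\to S^1$. A *lasso* at $x$ around a circle $C$ is a loop that follows a path from $x$ to $C$, runs once around $C$, and returns along the same path.

**Lemma 1.** *A point $x$ is wild if and only if every neighbourhood of $x$ contains a circle. In particular, $\mathbf w(X)$ is closed.*

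*Proof.* If a neighbourhood contains no circle, then the image of any loop in it is a dendrite by (F2), so the loop is null-homotopic by (F3). Conversely, a path-connected neighbourhood of $x$ containing a circle $C$ contains a lasso $\alpha$ at $x$ around $C$. By (F1), a homeomorphism $C\to S^1$ extends to $\chi:X\to S^1$. Then $\langle\chi,\alpha\rangle=\pm1$, so $\alpha$ is not null-homotopic in $X$. ∎

## 3. Necessity

**Lemma 2.** *Let $U$ be an open neighbourhood of a wild point $x$. For $n\ge1$ there are loops $\alpha_n$ in $U$, based at $x$ and of diameter less than $1/n$, and maps $\chi_n:X\to S^1$, equal to $1$ on $\{x\}\cup(X\setminus U)$, such that*
$$\langle\chi_n,\alpha_m\rangle=\delta_{nm}\qquad\text{for all }n,m.$$

*Proof.* Suppose the loops and maps of index less than $n$ have been chosen. Take a path-connected neighbourhood $V\subset U$ of $x$, of diameter less than $1/n$, on which none of $\chi_1,\dots,\chi_{n-1}$ takes the value $-1$. By Lemma 1, $V$ contains a lasso $\alpha_n$ at $x$ around a circle $C$. By the choice of $V$, we have $\langle\chi_m,\alpha_n\rangle=0$ for $m<n$.

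The closed set $\{x\}\cup(X\setminus U)$ meets $C$ in at most one point. So (F1) gives a map $\chi:X\to S^1$ that equals $1$ on this set and maps $C$ homeomorphically onto $S^1$, with $\langle\chi,\alpha_n\rangle=1$. The pointwise product
$$\chi_n=\chi\cdot\prod_{m<n}\chi_m^{-\langle\chi,\alpha_m\rangle}$$
has degree $1$ on $\alpha_n$ and degree $0$ on $\alpha_1,\dots,\alpha_{n-1}$. ∎

**Proposition 3.** *If $f:X\to Y$ induces an isomorphism on fundamental groups, then $f$ is injective on $\mathbf w(X)$.*

*Proof.* Suppose that $x\ne x'$ are wild and $f(x)=f(x')=y$. Choose open neighbourhoods $U$ of $x$ and $U'$ of $x'$ with disjoint closures. Lemma 2 gives $\alpha_n,\chi_n$ for $(U,x)$ and $\alpha'_n,\chi'_n$ for $(U',x')$.

*Step 1: a self-similar loop.* Let $c_m=(f\alpha_m)\cdot(f\alpha'_m)$, a loop at $y$. By continuity of $f$, every neighbourhood of $y$ contains all but finitely many of the loops $c_m$.

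For $m\ge1$, define $u_m:[0,1]\to Y$ to equal $y$ on the middle-thirds Cantor set and to traverse $c_{m+j}$ on each gap of length $3^{-j-1}$, for $j\ge0$. This is continuous, because each neighbourhood of $y$ contains the images of all but finitely many gaps. Splitting $[0,1]$ into thirds gives
$$[u_m]=[u_{m+1}]\,[c_m]\,[u_{m+1}]\qquad\text{in }\pi_1(Y,y).\tag{1}$$

Choose a loop $\gamma$ at $x$ with $f_*[\gamma]=[u_1]$. The complements of $\overline U$ and $\overline{U'}$ form an open cover of $X$. Hence $\gamma$ is a concatenation of finitely many paths, say $k$, each of which misses $U$ or misses $U'$. Fix $n$ with $N:=2^{n-1}\ge k$.

*Step 2: a map to the figure eight.* Since $U\cap U'=\emptyset$, we have a map
$$r=(\chi_n,\chi'_n):X\longrightarrow (S^1\times\{1\})\cup(\{1\}\times S^1).$$
It sends $x$ and $x'$ to the wedge point. The fundamental group of the target is the free group $F(a,b)$ on its two circles. Put
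$$\theta=r_*\circ f_*^{-1}:\pi_1(Y,y)\to\pi_1(X,x)\to F(a,b).$$

The *syllables* of an element of $F(a,b)$ are the maximal blocks $a^i$ or $b^j$ in its reduced word. The map $r$ sends each of the $k$ pieces of $\gamma$ into one of the two circles. After we merge consecutive pieces assigned to the same circle, all junctions map to the wedge point. Thus $[r\gamma]$ is a product of at most $k$ powers of $a$ and $b$, and so
$$\theta[u_1]=[r\gamma]\ \text{ has at most $k$ syllables.}\tag{2}$$

*Step 3: parity.* By Lemma 2, $\theta[f\alpha_m]=[r\alpha_m]=a^{\delta_{nm}}$. Next, let $\rho$ be a path from $x$ to $x'$, with reverse $\bar\rho$. Since $f\rho$ is a loop, $[f\alpha'_m]$ is conjugate to $f_*[\rho\cdot\alpha'_m\cdot\bar\rho]$. The image of the latter under $\theta$ is $[r\rho]\,b^{\delta_{nm}}[r\rho]^{-1}$. So $\theta[f\alpha'_m]$ is conjugate to $b^{\delta_{nm}}$.

It follows that $\theta[c_m]=1$ for $m<n$, and that $\theta[c_n]$ has exponent sum $1$ in each of $a$ and $b$. By (1),
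$$\theta[u_1]=w^N,\qquad\text{where}\quad w=\theta[u_n]=\theta[u_{n+1}]\;\theta[c_n]\;\theta[u_{n+1}].$$
Whatever $\theta[u_{n+1}]$ is, both exponent sums of $w$ are odd.

Write the reduced word of $w$ as $svs^{-1}$ with $v$ cyclically reduced. The word $v$ has the same exponent sums as $w$, so it involves both generators. Hence the reduced word $sv^Ns^{-1}$ of $\theta[u_1]$ changes generator at least $N$ times. It therefore has more than $N\ge k$ syllables, contradicting (2). ∎

## 4. Sufficiency

**Lemma 4.** *If $\mathbf w(X)$ is countable, there is a countable closed set $Z\subset X$ such that the closure of every component of $X\setminus Z$ is a dendrite.*

*Proof.* Let $W=\mathbf w(X)$, or let $W$ be any one-point subset of $X$ if $\mathbf w(X)$ is empty. Call an open subset of $X$ *good* if it has finite boundary and lies in a dendrite. By Lemma 1 and (F2), every point outside $W$ has a neighbourhood that is a dendrite. By (F3), it has arbitrarily small good neighbourhoods.

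The set $X\setminus W$ is the union of the compact sets
$$K_n=\{x: 1/(n+1)\le d(x,W)\le 1/n\},\qquad n\ge1.$$
Cover $K_n$ by finitely many good sets that meet $K_n$ and have diameter less than $1/n$. The union $Z_n$ of their boundaries is finite and lies within $2/n$ of $W$. Hence $Z=W\cup\bigcup_n Z_n$ is countable and closed.

A component of $X\setminus Z$ meets one of the chosen good sets and misses its boundary, so it lies in that set. Its closure is then a subcontinuum of a dendrite, and so is a dendrite. ∎

**Proposition 5.** *Let $Z$ be as in Lemma 4, and let $q:X\to Y$ be the quotient map that collapses each component $O_i$ of $X\setminus Z$ to a point $o_i$. Then $Y$ is countable and $q$ is a weak homotopy equivalence.*

*Proof.* The $O_i$ are disjoint and, by local connectedness, open. Since $X$ is separable, there are countably many of them, so $Y$ is countable. We note three properties of $q$.

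- Each point $o_i$ is open. The map $q$ is open, since for open $V$ the set $q^{-1}(q(V))$ is the union of $V$ and the $O_i$ that meet $V$.
- Closed subsets of $Z$ are saturated. So $q$ embeds $Z$ as a closed subspace of $Y$, which we identify with $Z$.
- The set $\overline{O_i}\subset O_i\cup Z$ is saturated, so $q(\overline{O_i})$ is closed.

Let $Q=[0,1]^n$ with $n\ge1$.

**Claim.** *Let $g:Q\to Y$ and $h:\partial Q\to X$ be maps with $qh=g|_{\partial Q}$. Then $h$ extends to a map $H:Q\to X$ such that $qH\simeq g$ rel $\partial Q$.*

The Claim with $h$ constant shows that $q$ is surjective on homotopy groups. The Claim with $g$ a null-homotopy of $qh$ shows that $q$ is injective on them. Since $X$ and $Y$ are path-connected, it remains only to prove the Claim.

*Step 1: construction of $H$.* On the closed set $A=\partial Q\cup g^{-1}(Z)$, put $H=h$ on $\partial Q$ and $H=g$ on $g^{-1}(Z)$. These definitions agree on the overlap, so $H|_A$ is continuous, and $qH=g$ on $A$.

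The set $Q_i=g^{-1}(q(\overline{O_i}))$ is closed, and $H(A\cap Q_i)\subset\overline{O_i}$ because $\overline{O_i}$ is saturated. By (F3), extend $H|_{A\cap Q_i}$ to a map $Q_i\to\overline{O_i}$. Each point of $Q\setminus A$ lies in exactly one $Q_i$. We thus obtain a function $H:Q\to X$ whose restriction to each $Q_i$ is continuous.

*Step 2: continuity.* The function $H$ is continuous on each open set $g^{-1}(o_i)\subset Q_i$. Consider a remaining point $t$, so that $H(t)=g(t)=z\in Z$. Since $Z$ is countable, there are arbitrarily small open balls $V$ about $z$ in $X$ with $\partial V\cap Z=\emptyset$.

For such a ball, the compact set $\partial V$ is covered by the disjoint open sets $O_i$. So $J=\{i:O_i\cap\partial V\ne\emptyset\}$ is finite, and
$$E=\bigcup_{i\in J}\{s\in Q_i:H(s)\notin V\}$$
is a closed set not containing $t$. Let $s$ lie in the open neighbourhood $g^{-1}(q(V))\setminus E$ of $t$. There are three cases.

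- If $g(s)\in Z$, then $H(s)=g(s)\in V$.
- If $g(s)=o_i$ with $i\in J$, then $H(s)\in V$ because $s\notin E$.
- If $g(s)=o_i$ with $i\notin J$, then the connected set $O_i$ meets $V$ and misses $\partial V$. Hence $H(s)\in\overline{O_i}\subset\overline V$.

So $H$ maps a neighbourhood of $t$ into $\overline V$, which proves continuity at $t$.

*Step 3: the homotopy.* For every $t\in Q$, either $qH(t)=g(t)$, or $g(t)=o_i$ and $H(t)\in\overline{O_i}$. In both cases $qH(t)$ lies in the closure of $\{g(t)\}$. Therefore $(qH)^{-1}(P)\subset g^{-1}(P)$ for every open $P\subset Y$.

Define $G(t,0)=qH(t)$ and $G(t,\tau)=g(t)$ for $0<\tau\le1$. For open $P\subset Y$, the set
$$G^{-1}(P)=\big((qH)^{-1}(P)\times[0,1]\big)\cup\big(g^{-1}(P)\times(0,1]\big)$$
is open. So $G$ is a homotopy from $qH$ to $g$, and it is stationary on $\partial Q$. ∎

**Proof of the Theorem.** If $X\to Y$ is a weak homotopy equivalence and $Y$ is countable, then $\mathbf w(X)$ is countable by Proposition 3. The converse is Lemma 4 together with Proposition 5. ∎

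**Remark.** Like the model in [3], our space $Y$ is first countable, locally path-connected and $T_0$. The first two properties hold because $q$ is an open surjection. The third holds because each point of $Y$ is open or closed.
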